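\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\vec{\mathbf{H}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Convergence of Type III mean curvature flow]
{Sharp conditions for the convergence of Type III mean curvature flow to a self-expander}
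\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a monotonicity formula for Type III mean curvature flows, of any
dimension and codimension, whose initial data lie at distance $o(|x|)$ from a
regular cone. We deduce that every blow-down is a self-expander, and that the
blow-down is unique under a Dini condition. Examples show that the Dini
condition is sharp and that the regularity of the cone cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_0:M^n\to\R^N$ be a proper immersion of a noncompact manifold, and let
$x(\cdot,t)$, $t\ge0$, be a smooth solution of the mean curvature flow
\begin{equation}\label{mcf}
\frac{\partial x}{\partial t}=\HH
\end{equation}
starting from $x_0$. We study its shape as $t\to\infty$ under the following
assumption on the second fundamental form $A$.

\begin{defn}
The solution is of \emph{Type III} if $\sup_{M\times[0,\infty)}t|A|^2<\infty$.
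\end{defn}

Put $e^{2s}=2t+1$ and $\tx(\cdot,s)=e^{-s}x(\cdot,t)$. The immersed
submanifolds $\tM_s=\tx(\cdot,s)$ form the \emph{normalized flow}. Its normal
velocity is
\[
V=\HH-x^\perp ,
\]
which is the negative gradient of the weighted area $\int\rho\,d\mu$, where
$\rho=e^{|x|^2/2}$. Submanifolds with $V=0$ are the \emph{self-expanders}. The
question is when $\tM_s$ converges to one of them. Convergence will mean smooth
convergence of proper immersions on compact subsets of $\R^N$, up to
reparametrization.

Ecker and Huisken \cite{EH} proved convergence for entire graphs with bounded
gradient and
\begin{equation}\label{EHcond}
\la x_0,\nu\ra^2\le c(1+|x_0|^2)^{1-\delta},\qquad\delta>0 .
\end{equation}
Stavrou \cite{St} replaced \eqref{EHcond} by the existence of an asymptotic
cone. Cheng and Sesum \cite{CS} took up general Type III flows of
hypersurfaces with $\int e^{-|x_0|^2/2}d\mu_0<\infty$. They obtained
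subsequential convergence to self-expanders under a hypothesis on the whole
evolution: when $\tM_s$ is parametrized so as to move normally, the points that
visit a given ball must come from a bounded part of the initial hypersurface
\cite[Theorem 1.7 and Corollary 1.9]{CS}. They verified this when
\begin{equation}\label{CScond}
\mu H\ge-\la x_0-q_0,\nu\ra\ge0
\end{equation}
for some $\mu>0$ and some point $q_0$, where $\HH=-H\nu$
\cite[Theorem 1.10]{CS}. Later results treat convex flows \cite{Cheng}, certain
monotone normalized flows \cite[Theorem 8.20]{CCMS}, and flows asymptotic to a
regular cone of entropy close to one \cite{Guo}. In the last case the limit is
strictly stable. A general cone can have many self-expanders, some of them
unstable or degenerate, and it can have evolutions that are not self-similar
\cite{Il,Chen}.

The weighted area of a self-expander is infinite. Following a suggestion of
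Ilmanen, Deruelle and Schulze \cite{DS} and Bernstein and Wang \cite{BW2}
studied the difference of two such areas, the relative entropy. In \cite{BW2}
it yields a monotonicity formula for flows that start from an exact cone and are
trapped between two self-expanders. That theory needs the two ends to approach
each other at a Gaussian rate, which is far from true for general initial data.
Our first step is to remove this obstacle.

A \emph{regular cone} is a set $\CC=\{r\gamma:r\ge0,\ \gamma\in\Gamma\}$, where
$\Gamma\subset S^{N-1}$ is a closed smooth embedded submanifold of dimension
$n-1$. Define
\begin{equation}\label{omega}
\begin{split}
\omega(r)&=\sup\Big\{\frac{\dist(x_0(p),\CC)}{|x_0(p)|}:\ |x_0(p)|\ge r\Big\},\\
W(s)&=s^{-3/2}+\int_0^\infty\omega(e^{s\sigma})\,\sigma e^{-\sigma}\,d\sigma .
\end{split}
\end{equation}
Thus $W(s)$ is a regularization of $\omega(e^s)$.

\begin{thm}\label{mono}
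Let $x$ be a Type III solution with proper initial immersion, and let $\CC$ be a
regular cone with $\omega(r)\to0$ as $r\to\infty$. For large $s$ there are
proper immersions $\Sigma_s$, which differ from $\tM_s$ by $O(W(s))$ in every
$C^k$ norm on every compact set, such that their relative entropy
$\EE(\Sigma_s)$ is bounded and
\begin{equation}\label{monoeq}
\frac{d}{ds}\EE(\Sigma_s)\le-\frac12\int_{\Sigma_s}|\HH-x^\perp|^2\rho\,d\mu
+C_1W(s)^2 .
\end{equation}
\end{thm}

The functional $\EE$ is defined in \eqref{entropy}. Call a self-expander
\emph{isolated} if there is no sequence of nonzero normal fields $v_i$ whose
graphs are self-expanders and for which $\int|\nabla^kv_i|^2\rho\,d\mu\to0$ for
all $k$. Our main result is the following.

\begin{thm}\label{main}
Let $x$ be a Type III solution with proper initial immersion, and suppose that
$\dist(x_0,\CC)=o(|x_0|)$ at infinity for a regular cone $\CC$.
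\begin{enumerate}
\item Every sequence $s_i\to\infty$ has a subsequence along which $\tM_{s_i}$
converges to a self-expander. On this self-expander $\dist(x,\CC)=O(1/|x|)$.
\item If one of these limits is isolated, or if
\begin{equation}\label{dini}
\int_1^\infty\frac{\omega(r)}{r}\,dr<\infty,
\end{equation}
then $\tM_s$ converges to a self-expander as $s\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Apart from the Type III bound, the hypotheses concern only the position
of the initial immersion. No sign, entropy, area, embeddedness or stability
condition is imposed, and the cone may be covered several times.
\item The condition $\omega\to0$ is necessary for convergence to a
self-expander at bounded distance from $\CC$. Indeed, let $|x_0(p_i)|\to\infty$
and $\Lambda>0$, and put $e^{s_i}=|x_0(p_i)|/\Lambda$. By \eqref{disp} below,
$\tx(p_i,s_i)$ is at bounded distance from $e^{-s_i}x_0(p_i)$. Hence
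$\limsup\dist(x_0(p_i),\CC)/|x_0(p_i)|\le C/\Lambda$, with $C$ independent of
$\Lambda$.
\item A limit without nonzero Jacobi fields in $L^2(\rho)$ is isolated, by the
inverse function theorem applied to the map $\MM$ of Section \ref{sec-conv}.
For embedded hypersurfaces this is the generic situation \cite{BW1}.
\end{enumerate}
\end{rem}

The proof combines \eqref{monoeq} with a \L ojasiewicz--Simon inequality
\cite{Si} for $\EE$. For hypersurfaces asymptotic to generic cones such an
inequality was proved by Chen \cite{Chen}, who attributes a version without
genericity to Park and Wang. We prove the version we need, in any codimension.
The use of the finiteness of the set of critical values is modeled on the theory
of asymptotic pseudotrajectories \cite{Ben}, and the treatment of the error term
in \eqref{monoeq} is modeled on \cite{HT}.

One might hope that every Type III flow which is initially asymptotic to a cone
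converges to a self-expander. This fails in two different ways. First,
\eqref{dini} is the exact threshold among slowly varying moduli.

\begin{thm}\label{sharp}
There is a regular cone $\CC\subset\R^3$ with the following property. Let
$\omega_0>0$ be a nonincreasing $C^1$ function on $[1,\infty)$ with
\[
\omega_0(r)\to0,\qquad\frac{r\omega_0'(r)}{\omega_0(r)}\to0,\qquad
\int_1^\infty\frac{\omega_0(r)}r\,dr=\infty .
\]
Then there is a properly embedded Type III solution, with $\omega\le\omega_0$
for large $r$, whose normalized flow does not converge. Its subsequential limits
form an arc of distinct self-expanders.
\end{thm}

For example, $\omega(r)\le(\log r)^{-a}$ forces convergence if $a>1$, and does
not if $a=1$. Second, if the cone is singular along a line, then even part (1)
of Theorem \ref{main} fails, and \eqref{EHcond} does not help.

\begin{thm}\label{breather}
There are a regular cone $\CC\subset\R^3$ and a properly embedded Type III
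solution in $\R^4$ such that $\dist(x_0,\CC\times\R)$ and $\la x_0,\nu\ra$ are
bounded, the normalized flow is periodic in $s$, and none of its subsequential
limits is a self-expander.
\end{thm}

The idea of resolving a cone differently at different points of a singular line
appears in Ilmanen's lectures \cite{Il}. Both of our examples start from a
self-expander of the kind found by Shao and Zou \cite{SZ}.

The results of \cite{EH,St,CS} allow cones that are not regular, so Theorem
\ref{main} does not contain them. For completeness we show that, with no
assumption on the cone, the maximum principle gives full convergence under a
condition weaker than \eqref{CScond}.

\begin{prop}\label{meanconvex}
Let $x$ be a Type III flow of complete two-sided hypersurfaces, with bounded
curvature on $M\times[0,1]$. Suppose $|\la x_0-q_0,\nu\ra|\le\mu H$ at $t=0$ for
some $\mu>0$ and $q_0$. Then $\sup_{\tM_s}|V|\le Ce^{-s}$, and the normally
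parametrized normalized flow converges smoothly on compact subsets of $M$ to a
complete self-expander.
\end{prop}

The paper is organized as follows. Theorem \ref{mono} is proved in Section
\ref{sec-mono}. Section \ref{sec-conv} contains the proofs of Theorem
\ref{main} and Proposition \ref{meanconvex}, and Section \ref{sec-ex} those of
Theorems \ref{sharp} and \ref{breather}.

\section{The monotonicity formula}\label{sec-mono}

Let $x$ and $\CC$ be as in Theorem \ref{mono}. Constants denoted by $C$ or $C_k$
do not depend on $s$. Since $|\HH|\le Ct^{-1/2}$,
\begin{equation}\label{disp}
|x(p,t)-x_0(p)|\le C\sqrt t .
\end{equation}
In particular the flow is proper on bounded time intervals. The interior
estimates of \cite{EH2}, whose proof applies in any codimension, bound all
derivatives of the second fundamental form of $\tM_s$ for $s\ge1$.

The integral in \eqref{omega} equals
$s^{-2}\int_0^\infty\omega(e^\sigma)\sigma e^{-\sigma/s}d\sigma$. The two
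expressions show that $W$ is smooth and decreases to $0$, that $s^2W$ increases,
and hence that
\begin{equation}\label{W}
-\frac{2W}s\le W'\le0,\qquad\omega(e^s)\le CW(s),\qquad
\int_1^\infty W\,ds\le2+\int_1^\infty\frac{\omega(r)}r\,dr .
\end{equation}
Put $\ell(s)=W(s)^{-1/2}$. Then $\ell$ increases to $\infty$ and
$\ell\le s^{3/4}$.

We first describe the ends of $\tM_s$.

\begin{lem}\label{distlem}
There is $R_0$ such that, for large $s$ and wherever $|\tx|\ge R_0$,
\[
\dist(\tx,\CC)\le C\big(|\tx|W(s)+|\tx|^{-1}\big).
\]
\end{lem}

\begin{proof}
Write $d=\dist(\cdot,\CC)$. Let $y\in\CC$ with $|y|=\lambda>0$, and let $e$ be a
unit normal to $\CC$ at $y$. By regularity and scaling there is
$a=a(\CC)\ge1$ with $\la z'-y,e\ra\le a|z'-y|^2/\lambda$ for all $z'\in\CC$. If
$z'$ is a point of $\CC$ nearest to $z\in\R^N$, then $|z'-y|\le2|z-y|$, so
\[
\la z-y,e\ra\le d(z)+4a|z-y|^2/\lambda .
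\]
If $z\in x_0(M)$ and $|z-y|\le\lambda/2$, then
$d(z)\le2\lambda\omega(\lambda/2)$. If $|z-y|\ge\lambda/2$, then
$\la z-y,e\ra\le2|z-y|^2/\lambda$. Therefore
\begin{equation}\label{caloric}
\la x-y,e\ra-\frac{4a}\lambda\big(|x-y|^2+2nt\big)\le2\lambda\omega(\lambda/2)
\end{equation}
at $t=0$. The left side solves the heat equation along the flow and tends to
$-\infty$ at spatial infinity, so \eqref{caloric} holds for all $t$.

Now let $x=x(p,t)$ satisfy $|x|\ge R_0e^s$. If $R_0\ge4$ and $s$ are large, then
$d(x)\le|x|/(16a)$ by \eqref{disp}. We may assume $d(x)>0$. Take for $y$ a point
of $\CC$ nearest to $x$, and $e=(x-y)/d(x)$. Then $|x|/2\le\lambda\le|x|$, and
the term $4a\,d(x)^2/\lambda$ in \eqref{caloric} can be absorbed. We get
$d(x)\le C(|x|\omega(e^s)+t/|x|)$. Rescale and use \eqref{W}.
\end{proof}

For a finite covering $\widehat\Gamma\to\Gamma$, not necessarily connected or
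onto, let $E=\widehat\Gamma\times(0,\infty)$ carry the cone metric. Let
$y:E\to\CC$ be the obvious map and $r=|y|$. The \emph{graph} of a section $u$ of
the normal bundle of $E$ is the map $y+u$.

\begin{lem}\label{endlem}
There are $\widehat\Gamma$ and $R_1$ such that, for large $s$, the part of
$\tM_s$ in $B_{3\ell(s)}$ is contained in the union of a compact piece lying in
$B_{R_1+1}$ and the graph of a smooth section $u(\cdot,s)$ over
$\{R_1\le r\le4\ell(s)\}$. This graph is part of $\tM_s$, and
\begin{equation}\label{adm}
|u|\le C/r,\qquad|\nabla^ku|\le C_kr^{-2/3}\quad(k\ge0).
\end{equation}
Moreover, the area of $\tM_s$ in any fixed ball is bounded as $s\to\infty$.
\end{lem}

\begin{proof}
Where $R_0\le|\tx|\le6\ell$, Lemma \ref{distlem} gives
$\dist(\tx,\CC)\le C/|\tx|$. Take a point $q$ of $\tM_s$ with
$R_0+1\le|q|\le5\ell$ and $|q|$ large, and let $y\in\CC$ be nearest to it. An
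intrinsic disc of fixed radius about $q$ lies within $C/|q|$ of the plane
$T_y\CC$. Since the curvature is bounded, the tangent plane at $q$ makes an
angle at most $C|q|^{-1/2}$ with $T_y\CC$.

Hence, for large $R_1$, nearest point projection is a proper local
diffeomorphism from the corresponding part of spacetime to
\[
\{(y,s):\ y\in\CC,\ R_1\le|y|\le4\ell(s),\ s\text{ large}\}.
\]
It is thus a finite covering. The target is the product of $\Gamma$ and a
contractible set, so the covering is induced by a covering of $\Gamma$. This
gives $u$, with $|u|\le C/r$. All derivatives of $u$ are bounded by the
curvature estimates, and interpolation on unit balls gives \eqref{adm}.

Let $\psi\ge0$ be a cutoff function on $\R^N$, equal to $1$ on a ball containing
$B_{R_1+1}$. Using
$\int\psi\la\HH,x\ra=-n\int\psi-\int\la D\psi,x^T\ra$ we find
\begin{align*}
\frac d{ds}\int_{\tM_s}\psi
&=\int_{\tM_s}\la D\psi-\psi\HH,V\ra\\
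&\le-n\int_{\tM_s}\psi+\int_{\tM_s}\la D\psi,V-x^T\ra
\le-n\int_{\tM_s}\psi+C,
\end{align*}
because $D\psi$ is supported where $\tM_s$ is a graph. The area bound follows.
\end{proof}

Normal graphs over a cone are preserved by dilations. Consequently there is
$\varepsilon_0>0$ such that, if $|u|/r+|\nabla u|<\varepsilon_0$, the vector $V$
of the graph of $u$ is the normal component of
\begin{equation}\label{F}
F(u)=g^{ij}\nabla_i\nabla_ju+r^{-1}h+r\nabla_ru-u .
\end{equation}
Here $g^{ij}$ and $h$ are smooth functions of the point of $\widehat\Gamma$, of
$u/r$ and of $\nabla u$. The coefficients $g^{ij}$ are scalar and equal
$\delta^{ij}$ when $u$ and $\nabla u$ vanish. The normalized flow becomes
$\partial_su=F(u)$. By the mean value theorem,
\begin{gather*}
F(u_1)-F(u_2)=P[u_1,u_2](u_1-u_2),\\
P[u_1,u_2]w=g^{ij}(u_1)\nabla_i\nabla_jw+r\nabla_rw-w+b\cdot\nabla w+cw,
\end{gather*}
where $b$ and $c$ depend smoothly on the $1$-jet of $u_1$ and the $2$-jet of
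$u_2$. Call a section \emph{admissible} if it satisfies \eqref{adm}, with
possibly larger but fixed constants. For admissible $u_1$ and $u_2$,
\[
|g^{ij}-\delta^{ij}|+|b|\le Cr^{-2/3},\qquad|c|\le Cr^{-5/3}.
\]

\begin{lem}\label{barrier}
Let $u_1,u_2$ be admissible at each time, and let
$\partial_sw=P[u_1,u_2]w+f$. Where $w\ne0$ we have $\BB|w|\le|f|$, where
\[
\BB B=\partial_sB-g^{ij}\nabla_i\nabla_jB-r\partial_rB+B
-Cr^{-2/3}|\nabla B|-Cr^{-4/3}B .
\]
There is $R\ge R_1$, depending only on the cone and the constants of
admissibility, such that the following inequalities hold for $r\ge R$:
\begin{align*}
\BB B_1&\ge W/2, & B_1&=(r+1)W(s), &&\text{if $r\le2\ell(s)$ and $s$ is large};\\
\BB B_2&\ge B_2, & B_2&=e^{-2r^2/5};\\
\BB B_3&>0, & B_3&=e^{-s/4}r^{1/2}.
\end{align*}
\end{lem}

\begin{proof}
Write $w=|w|e$. Then
\[
\la e,g^{ij}\nabla_i\nabla_jw\ra
=g^{ij}\nabla_i\nabla_j|w|-|w|g^{ij}\la\nabla_ie,\nabla_je\ra .
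\]
The last term absorbs $|b||w||\nabla e|$ at the cost of $C|b|^2|w|$. This proves
the first claim. Direct computation and \eqref{W} give
\begin{gather*}
\BB B_1\ge\Big(1-\frac{2(r+1)}s-Cr^{-1/3}\Big)W,\qquad
\BB B_2\ge\Big(\frac4{25}r^2-Cr^{4/3}\Big)B_2,\\
\BB B_3\ge\Big(\frac14-Cr^{-4/3}\Big)B_3 .
\end{gather*}
Since $\ell\le s^{3/4}$, the second claim follows.
\end{proof}

Thus $|w|$ cannot touch from below, for the first time and at an interior point,
a positive function $B$ with $\BB B>|f|$. Note that $\BB$ is superadditive. On
the parabolic cylinder of radius $1/r$ about a point, the rescaled equation has
bounded coefficients. So interior estimates bound $\nabla^kw$ by $C_kr^k$ times
the bounds for $w$ and for the derivatives of $f$ on that cylinder.

We call a section $w$ \emph{Gaussian} if
$|\nabla^kw|\le C_{k,\beta}e^{-\beta r^2}$ for all $k$ and all $\beta<2/5$. A
family is \emph{uniformly Gaussian} if the constants are uniform.

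Next we choose a reference end. Along some sequence $s_i\to\infty$, the sections
$u(\cdot,s+s_i)$ converge locally smoothly to an admissible solution $u_\infty$
of $\partial_su=F(u)$, defined for all $s\in\R$. Put
\[
u_0=u_\infty(\cdot,0),\qquad f_0=F(u_0),\qquad
\widehat u=u_0+\chi(r/\ell)(u-u_0),
\]
where $\chi=1$ on $(-\infty,2]$, $\chi=0$ on $[3,\infty)$ and $0\le\chi\le1$.
The section $\widehat u$ is admissible on all of $\{r\ge R_1\}$. Fix $R$ as in
Lemma \ref{barrier}, and so large that admissible sections satisfy
$|u|/r+|\nabla u|<\varepsilon_0/4$ on $E_R=\{r\ge R\}$.

For $0<\tau<1$, the difference $u_\infty(\cdot,s+\tau)-u_\infty(\cdot,s)$ is a
bounded solution of a homogeneous equation as in Lemma \ref{barrier}. It is at
most $C\tau$ on $\{r=R\}$. Comparing with $C\tau B_2+\varepsilon B_3$ and
letting $\varepsilon\to0$, we bound it by $C\tau B_2$. Divide by $\tau$ and use
the interior estimates. As $\tau\to0$ we obtain
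\begin{equation}\label{f0}
|f_0|\le CB_2,\qquad f_0\text{ is Gaussian}.
\end{equation}

The next lemma is the key step. It replaces the end of $\tM_s$ by one that
approaches the reference end at a Gaussian rate. Only a linear problem has to be
solved.

\begin{lem}\label{corrector}
For large $s$ there are sections $u^*(\cdot,s)$ over $E_R$, smooth in $s$ and
with $|u^*|/r+|\nabla u^*|<\varepsilon_0/2$, such that:
\begin{enumerate}
\item $u^*=u$ for $r\le R+1$, and $u^*-u=O(W)$ in every $C^k$ norm on compact
sets;
\item $u^*-u_0$ and $\partial_su^*$ are uniformly Gaussian;
\item $|\partial_su^*-F(u^*)|\le CWr^3e^{-r^2/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a large $s_0$ and put $P=P[\widehat u,u_0]$. Solve the linear problem
\[
\partial_sw=Pw+f_0\ \text{ on }E_R\times[s_0,\infty),\qquad
w=\widehat u-u_0\ \text{ for $r=R$ and for $s=s_0$}.
\]
The initial value has compact support. To obtain a solution, solve on
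$\{R\le r\le j\}$ with zero values at $r=j$ \cite[Chapter VII]{LSU}. By
\eqref{f0} and Lemma \ref{barrier} these solutions are bounded by $CB_2$,
independently of $j$ and $s$, and we let $j\to\infty$. By the interior
estimates, $w$ and $\partial_sw$ are uniformly Gaussian for $r\ge R+1$ and
$s\ge s_0+1$.

Put $\overline u=u_0+w$ and $v=\widehat u-\overline u$. For $r\le2\ell(s)$ we
have $\widehat u=u$ and $\partial_s(u-u_0)=P(u-u_0)+f_0$. So $\partial_sv=Pv$ in
this region. Moreover $v=0$ for $r=R$ and for $s=s_0$, while
$|v|\le C/\ell=C\ell W$ for $r=2\ell$. Comparison with $CB_1$ gives
$|v|\le CrW$ for $r\le2\ell$. For $r\le\ell$ we apply the interior estimates.
For $r\ge\ell$ all derivatives of $v$ are bounded and $r^2W\ge1$. In both cases
\begin{equation}\label{vest}
|\nabla^kv|\le C_kr^{k+2}W\qquad(r\ge R+1,\ s\ge s_0+1).
\end{equation}
Since also $|v|+|\nabla v|\le Cr^{-2/3}$, we see that $v\to0$ in $C^1$ as
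$s\to\infty$, uniformly for $r\ge R+1$.

Let $u^*=\widehat u-\zeta v$, where $\zeta=\zeta(r)$ vanishes for $r\le R+1$ and
equals $1$ for $r\ge R+2$. The $C^1$ bound, (1) and (2) are now clear. The
expression in (3) vanishes for $r\le R+1$. It is $O(W)$ for $r\le R+2$, by
\eqref{vest} and $\partial_sv=Pv$. For $r\ge R+2$ we have $u^*=\overline u$ and
\[
\partial_s\overline u-F(\overline u)
=\big(P[\widehat u,u_0]-P[\overline u,u_0]\big)w .
\]
The coefficients of the two operators differ by at most $C(|v|+|\nabla v|)$, and
$w$ is Gaussian. So (3) follows from \eqref{vest}.
\end{proof}

Call a proper immersion $\Sigma$ \emph{tame} if it is the union of a compact
piece and the graph over $E_R$ of a section $u_\Sigma$, where
$|u_\Sigma|/r+|\nabla u_\Sigma|<\varepsilon_0$ and $u_\Sigma-u_0$ is Gaussian.
Then $F(u_\Sigma)=f_0+P[u_\Sigma,u_0](u_\Sigma-u_0)$ is Gaussian, and hence
\[
D(\Sigma)^2=\int_\Sigma|V|^2\rho\,d\mu<\infty .
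\]
For large $j$, let $\Sigma^j$ be obtained by replacing $u_\Sigma$ with
$u_0+\chi(r-j)(u_\Sigma-u_0)$. Let $\EE_j(\Sigma)$ be the weighted area of
$\Sigma^j$ minus that of the graph of $u_0$ over $E_R$, both truncated at
$r=j+3$. We define
\begin{equation}\label{entropy}
\EE(\Sigma)=\lim_{j\to\infty}\EE_j(\Sigma).
\end{equation}
To see that the limit exists, join $\Sigma^j$ to $\Sigma^{j+1}$ by linear
interpolation of the sections. Along this path both $V$ and the variation field
are $O(e^{-r^2/3})$, while $\rho\le Ce^{r^2/2}$. The first variation formula
gives $|\EE_{j+1}-\EE_j|\le Cj^{n-1}e^{-j^2/6}$, with $C$ depending only on the
Gaussian constants.

Now let $\Sigma_\tau$ be a smooth tame family for which $u_{\Sigma_\tau}-u_0$
and its $\tau$-derivative are uniformly Gaussian. The same bounds show that the
first variations of $\EE_j(\Sigma_\tau)$ converge uniformly. Therefore
\begin{equation}\label{firstvar}
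\frac d{d\tau}\EE(\Sigma_\tau)
=-\int_{\Sigma_\tau}\la V,\partial_\tau x\ra\rho\,d\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mono}]
Let $\Sigma_s$ be the union of the compact part of $\tM_s$ bounded by the graph
over $\{r=R\}$ and the graph of $u^*(\cdot,s)$. By Lemma \ref{corrector} it is
tame and differs from $\tM_s$ by $O(W)$ on compact sets. Its normal velocity is
$V+f_1$, where
\begin{equation}\label{f1}
\int_{\Sigma_s}|f_1|^2\rho\,d\mu\le CW^2 .
\end{equation}
The area bound in Lemma \ref{endlem} and the uniform convergence in
\eqref{entropy} show that $\EE(\Sigma_s)$ is bounded. By \eqref{firstvar},
\[
\frac d{ds}\EE(\Sigma_s)=-\int\la V,V+f_1\ra\rho
\le-\frac12D(\Sigma_s)^2+\frac12\int|f_1|^2\rho .\qedhere
\]
\end{proof}

\section{Convergence to a self-expander}\label{sec-conv}

Let $\KK$ consist of the immersions $\Sigma_s$, for $s$ beyond a fixed large
time, together with their subsequential limits. Its elements have uniformly
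bounded local areas and curvature derivatives, and the sections $u_\Sigma-u_0$
are uniformly Gaussian. By Langer's compactness theorem, in the form given in
\cite{Bre}, every sequence in $\KK$ has a subsequence converging to an element
of $\KK$. We include the convergence of the sections $u_\Sigma$ in this notion.
The functionals $\EE$ and $D$ are continuous along such sequences.

Suppose $\Sigma'\in\KK$ is $C^1$-close to $\Sigma\in\KK$, the ends being matched
by the coordinates of $E$. By the implicit function theorem on unit balls,
$\Sigma'$ is the normal graph $\Sigma^v$ of a normal field $v$ on $\Sigma$. On
the ends, the $C^k$ norm of $v$ on a unit ball is controlled by that of
$u_{\Sigma'}-u_\Sigma$ on a concentric ball of radius $2$. So $v$ is Gaussian,
with constants independent of $\Sigma'$.

For a self-expander $\Sigma\in\KK$, let $X^m$ be the space of normal fields with
\[
\|v\|_m^2=\sum_{j\le m}\int_\Sigma|\nabla^jv|^2\rho\,d\mu<\infty .
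\]
If $\Sigma_i\to\Sigma$ in $\KK$, then $\Sigma_i=\Sigma^{v_i}$ with $v_i\to0$ in
every $X^m$.

We will use the following abstract theorem of Feehan and Maridakis
\cite[Theorem 2]{FM}. Let $X\subset\widetilde X\subset X^*$ be continuous
embeddings of Banach spaces, such that the pairing of each nonzero element of
$X$ with itself is nonzero. Let $\mathcal F$ be a $C^2$ function near $0\in X$
whose gradient $\MM$ is a real analytic map into $\widetilde X$. If $\MM(0)=0$
and $\MM'(0):X\to\widetilde X$ is Fredholm of index zero, then
\begin{equation}\label{FM}
|\mathcal F(v)-\mathcal F(0)|^{\theta_0}\le C\|\MM(v)\|_{\widetilde X}
\end{equation}
near $0$, for some $\theta_0\in[1/2,1)$.

\begin{prop}\label{loj}
Let $\Sigma_i\to\Sigma$ in $\KK$, where $\Sigma$ is a self-expander. There are
$\theta\in(1/2,1)$ and $C$ such that
$|\EE(\Sigma_i)-\EE(\Sigma)|^\theta\le CD(\Sigma_i)$ for large $i$.
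\end{prop}

\begin{proof}
On $\Sigma$ we have $\dv(\rho x^T)=(n+|x|^2)\rho$. Integration by parts gives,
for any compactly supported tensor $f$,
\begin{equation}\label{hardy}
\int|x|^2|f|^2\rho\le4\int|\nabla f|^2\rho .
\end{equation}
Compactly supported fields are dense in $X^m$. So multiplication by $x^T$ costs
one derivative, and the inclusion $X^{m+1}\subset X^m$ is compact. Another
integration by parts gives $\|f\|_j^2\le C\|f\|_{j-1}\|f\|_{j+1}$, and therefore
\begin{equation}\label{interp}
\|f\|_k\le C\|f\|_0^{1-k/m}\|f\|_m^{k/m}\qquad(k\le m).
\end{equation}

Let $\LL=\Delta+\nabla_{x^T}$. The tensor $\nabla x^T=g+\la A,\HH\ra$ and all
curvatures are bounded together with their derivatives. Hence
\[
\big|\LL\nabla^{m+1}v-\nabla^{m+1}\LL v\big|
\le C\sum_{j\le m+1}|\nabla^jv|+C|x|\sum_{j\le m}|\nabla^jv| .
\]
Pair with $\nabla^{m+1}v$, integrate by parts and use \eqref{hardy}. This gives
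\[
\|v\|_{m+2}\le C\big(\|\LL v\|_m+\|v\|_{m+1}\big)
\]
for compactly supported $v$. For $f\in X^m$ the equation $(1-\LL)v=f$ has a
unique weak solution in $X^1$. Apply the estimate inductively to
$\chi(|x|/j)v$, noting that $x^T\cdot\nabla\chi(|x|/j)$ is bounded with its
derivatives. It follows that $v\in X^{m+2}$. So $1-\LL:X^{m+2}\to X^m$ is an
isomorphism, and the Jacobi operator
\[
Lv=\LL v-v+\la v,A_{ij}\ra A_{ij}
\]
is Fredholm of index zero between these spaces.

Since $\la x,v\ra=\la\HH,v\ra$, the weighted area element of $\Sigma^v$ is
$\Lambda\rho\,d\mu$, where $\Lambda=\Lambda(v,\nabla v)$ is given by
\[
\Lambda=e^{\la\HH,v\ra+|v|^2/2}
\det\big(\delta_{ij}-2\la A_{ij},v\ra+\la A_{il},v\ra\la A_{jl},v\ra
+\la\nabla_iv,\nabla_jv\ra\big)^{1/2}.
\]
This is a real analytic function of $(A,v,\nabla v)$, and
\[
\Lambda=1+\tfrac12\big(|\nabla v|^2+|v|^2-|\la A,v\ra|^2\big)
+O(|v|^3+|\nabla v|^3).
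\]
Fix $k=2n+2$ and put $\mathcal F(v)=\int(\Lambda-1)\rho$ for small
$v\in X^{k+2}$. Its gradient for the $X^0$ pairing is
\[
\MM(v)=\partial_v\Lambda-\rho^{-1}\dv(\rho\,\partial_{\nabla v}\Lambda).
\]
As $\Sigma$ has bounded geometry and $\rho\ge1$, the Sobolev embedding shows
that products are bounded bilinear maps on tensors of class $X^{k+1}$. Expanding
in power series, we see that $\mathcal F$ is analytic, and that
$\partial_v\Lambda$ and $\partial_{\nabla v}\Lambda$ are analytic maps from a
neighborhood of $0$ in $X^{k+2}$ to $X^{k+1}$. By \eqref{hardy}, $\MM$ is
analytic with values in $X^k$. Also $\MM(0)=0$ and $\MM'(0)=-L$. So \eqref{FM}
holds with $X=X^{k+2}$ and $\widetilde X=X^k$.

Write $\Sigma_i=\Sigma^{v_i}$. The field $-\MM(v)/\Lambda$ is the projection of
the vector $V$ of $\Sigma^v$ to the normal bundle of $\Sigma$. Hence
$\|\MM(v_i)\|_0\le CD(\Sigma_i)$. Integrating \eqref{firstvar} along
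$\Sigma^{\tau v_i}$, $0\le\tau\le1$, we also get
$\EE(\Sigma_i)-\EE(\Sigma)=\mathcal F(v_i)$. Finally, $\MM(v_i)$ is bounded in
every $X^m$. By \eqref{FM} and \eqref{interp},
\[
|\EE(\Sigma_i)-\EE(\Sigma)|^{\theta_0}\le C_mD(\Sigma_i)^{1-k/m}.
\]
Choose $m$ so large that $\theta=\theta_0/(1-k/m)<1$.
\end{proof}

\begin{cor}\label{global}
The set $Z$ of values of $\EE$ on the self-expanders in $\KK$ is finite and
nonempty. There are $\theta\in(1/2,1)$ and $C$ such that
\[
\dist(\EE(\Sigma),Z)^\theta\le CD(\Sigma)\qquad\text{for all }\Sigma\in\KK .
\]
\end{cor}

\begin{proof}
Since $\EE(\Sigma_s)$ is bounded and $W\to0$, \eqref{monoeq} gives
$\liminf D(\Sigma_s)=0$. So $Z$ is nonempty. A sequence of self-expanders with
distinct values of $\EE$ would have a convergent subsequence, contrary to
Proposition \ref{loj}. So $Z$ is finite.

If the inequality fails, there are $\Sigma_j\in\KK$ with
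$\dist(\EE(\Sigma_j),Z)^{1-1/j}>jD(\Sigma_j)$. Then $D(\Sigma_j)\to0$, and a
subsequence converges to a self-expander. This again contradicts Proposition
\ref{loj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\EE(s)=\EE(\Sigma_s)$ and $D(s)=D(\Sigma_s)$. The families $\Sigma_s$ and
$\tM_s$ have the same subsequential limits.

\emph{Part (1).} Let $\varepsilon>0$. By \eqref{monoeq} and Corollary
\ref{global}, there is $c>0$ such that $\EE'(s)\le-c$ whenever $s$ is large and
$\dist(\EE(s),Z)\ge\varepsilon$. So, for large $s$, the function $\EE$ cannot
cross upwards a given level outside $Z$. As $Z$ is finite and $\EE$ is bounded,
$\EE(s)$ has a limit $\EE_\infty$, and $\EE_\infty\in Z$. Now \eqref{monoeq}
gives $\int_s^{s+1}D^2\to0$. Hence, for every ball $B$,
\[
\int_s^{s+1}\int_{\tM_\sigma\cap B}|V|^2\,d\mu\,d\sigma\to0 .
\]
The space and time derivatives of $V$ are bounded in each ball, so $V\to0$
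locally uniformly. Thus all subsequential limits are self-expanders. They are
nonempty by \eqref{disp}, and they satisfy $\dist(x,\CC)=O(1/|x|)$ by
\eqref{adm}.

\emph{Finite length.} Assume \eqref{dini}, so that $W$ is integrable by
\eqref{W}. We claim that
\begin{equation}\label{length}
\int^\infty D(s)\,ds<\infty .
\end{equation}
Put $I(s)=C_1\int_s^\infty W^2$ and $G=\EE-\EE_\infty+I$. Then $G'\le-D^2/2$,
and $G$ decreases to $0$. For large $s$, Corollary \ref{global} reads
$|\EE-\EE_\infty|^\theta\le CD$. On $[s,2s]$ the function
$G_s(\sigma)=G(\sigma)-I(s)$ is at most $\EE(\sigma)-\EE_\infty$. It therefore
satisfies $G_s'\le-c\,(G_s)_+^{2\theta}$, and so
\[
G(2s)\le I(s)+Cs^{-1/(2\theta-1)} .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{2s}^{4s}D\le\big(4sG(2s)\big)^{1/2}
\le Cs^{1/2}I(s)^{1/2}+Cs^{-(1-\theta)/(2\theta-1)} .
\]
Take $s=2^j$ and sum over large $j$. The last term is summable. Since $W$
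decreases,
\[
\sum_j2^{j/2}I(2^j)^{1/2}\le C\sum_j\sum_{i\ge j}2^{j/2}2^{i/2}W(2^i)
\le C\sum_i2^iW(2^i)<\infty .
\]
This proves \eqref{length}.

\emph{Part (2).} Let $\Sigma_{s_i}\to\Sigma$, and suppose that $\Sigma_s$ does
not converge to $\Sigma$. With $k=2n+2$ as before, write
$\Sigma_s=\Sigma^{v(s)}$ for $s\ge s_i$ as long as $\|v(s)\|_{k+2}$ stays small.
The fields $v(s)$ are uniformly Gaussian. For every sufficiently small
$\varepsilon>0$ and all large $i$, there is a first time $s_i'>s_i$ at which
$\|v(s_i')\|_{k+2}=\varepsilon$. A subsequence of $v(s_i')$ converges in every
$X^m$ to a field $v_\varepsilon$ with $\|v_\varepsilon\|_{k+2}=\varepsilon$. By
part (1), the graph of $v_\varepsilon$ is a self-expander. By \eqref{interp},
$v_\varepsilon\to0$ in every $X^m$ as $\varepsilon\to0$. Hence $\Sigma$ is not
isolated. This settles the first case.

In the second case, \eqref{f1} gives $\|\partial_sv\|_0\le C(D+W)$ on
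$[s_i,s_i']$. By \eqref{length},
\[
\|v(s_i')\|_0\le\|v(s_i)\|_0+C\int_{s_i}^\infty(D+W)\,ds\to0 .
\]
So $v_\varepsilon=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meanconvex}]
Both $H$ and $J=\la x-q_0,\nu\ra+2tH$ solve $\partial_tf=\Delta f+|A|^2f$ and
grow at most linearly. The curvature is bounded, so the maximum principle
applies to $\mu H\pm J$ and gives $|J|\le\mu H$ for all $t$. Hence
\[
|V|=e^{-s}\big|(2t+1)H+\la x,\nu\ra\big|
=e^{-s}\big|J+H+\la q_0,\nu\ra\big|\le Ce^{-s}.
\]
In the normal parametrization, the immersions therefore converge uniformly on
$M$. Their metrics are uniformly equivalent, because
$|\partial_sg|\le2|V||A|$. For $s\ge1$ the derivatives of $V$ are bounded on
compact subsets of $M$, so they decay exponentially by interpolation. The limit
is thus a smooth complete immersion with $V=0$.
\end{proof}

\section{Failure of convergence}\label{sec-ex}

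We use the following result of Shao and Zou \cite{SZ}; see also
\cite[Theorem 5.1]{HMW}. There is a connected, properly embedded self-expander
$\Sigma\subset\R^3$ of positive genus which is smoothly asymptotic to a
rotationally symmetric regular cone $\CC$. We fix $\Sigma$ and $\CC$, and write
$r=|x|$ and $\la x\ra=(1+|x|^2)^{1/2}$.

The ends of $\Sigma$ form the graph of a section $u$ over $\CC$ with
$\nabla^ku=o(r^{1-k})$. By \eqref{F}, the $k$-th derivatives of $r\nabla_ru-u$
are $O(r^{-1-k})$. Integrating along rays from infinity, we get
$\nabla^ku=O(r^{-1-k})$. Also $|\nabla^kA|\le C_k\la x\ra^{-1-k}$, and $\Sigma$
has a tubular neighborhood of width $c\la x\ra$.

Let $\mathbf R_\vartheta$ be the rotation through the angle $\vartheta$ about
the axis of $\CC$. It preserves $\CC$. By the estimates for $u$ and the implicit
function theorem, for small $\vartheta$ the surface $\mathbf R_\vartheta\Sigma$
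is the normal graph over $\Sigma$ of a function $U_\vartheta$. Here $U_0=0$, and
$U_\vartheta$ and $\partial_\vartheta U_\vartheta$ are bounded in every
$C^k(\Sigma)$. The function $J=\partial_\vartheta U_\vartheta|_{\vartheta=0}$ is
a bounded solution of $LJ=0$, where now
\[
L=\Delta+x^T\cdot\nabla+|A|^2-1 .
\]
It is not identically zero, since a noncompact surface of revolution has genus
zero. Moreover $J$ changes sign. Otherwise it would have a strict sign by the
strong maximum principle, and a circular orbit would cross the separating
surface $\Sigma$ always in the same direction.

The normal graph of a function $u$ over $\Sigma$ moves by the normalized flow
if and only if
\[
\partial_su=-\frac{H_u}{\la\nu,\nu_u\ra}-\la x,\nu\ra-u
+\la x^T,(1+uS)^{-1}\nabla u\ra .
\]
Here $S=d\nu$, and $H_u$ and $\nu_u$ are the mean curvature and the normal of
the graph. Since $Sx^T=-\nabla H=O(\la x\ra^{-2})$, this equation has the form
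\begin{equation}\label{graph}
\begin{gathered}
\partial_su=Lu+\NN(u),\\
\NN(u)=a\big(\cdot,u/\la x\ra,\nabla u\big)\cdot\nabla^2u
+\la x\ra^{-1}b\big(\cdot,u/\la x\ra,\nabla u\big).
\end{gathered}
\end{equation}
The functions $a$ and $b$ are smooth with bounded derivatives, and they vanish
to first and second order, respectively, in the last two arguments. Put
$|u|_*=|u/\la x\ra|_{C^{1/2}}+|\nabla u|_{C^{1,1/2}}$. For small $|u_i|_*$ we
obtain
\begin{equation}\label{quad}
|\NN(u_1)-\NN(u_2)|_{C^{1/2}}\le C(|u_1|_*+|u_2|_*)|u_1-u_2|_* .
\end{equation}

Over the self-expander $\Sigma\times\R$, with coordinate $y$ on $\R$, the same
computation gives $\partial_su=(L+Y)u+\NN(u)$, where
$Y=\partial_y^2+y\partial_y$. There $\NN$ is a smooth function of the $2$-jet of
$u$, with uniformly bounded derivatives, vanishing to second order.

We need two facts about the linear equation. The first is a Schauder estimate.
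If $\partial_sv=Lv+h$, then the $C^{2,1/2}$ norm of $v(\cdot,s)$ on $B_1(p)$ is
controlled by the $C^0$ norms of $v(\cdot,\sigma)$ and the $C^{1/2}$ norms of
$h(\cdot,\sigma)$ for $s-1\le\sigma\le s$. These norms are taken on the image of
$B_2(p)$ under the time $s-\sigma$ flow of $x^T$. Indeed, pulling back by this
flow removes the drift and leaves coefficients with bounded derivatives, so the
interior estimate of \cite{Bra} applies. The same holds for $L+Y$, and
$\la y\ra$ changes by a bounded factor along the flow.

The second fact concerns the semigroup $e^{sL}$. It has a positive kernel,
symmetric with respect to $\rho\,d\mu$, and acts consistently on $L^2(\rho)$,
$L^\infty$ and $L^1(\rho)$. As in the proof of Proposition \ref{loj}, $L$ has
discrete spectrum in $L^2(\rho)$ and its eigenfunctions lie in every $X^m$. Let
$\Pi_+$ and $\Pi_0$ be the finite rank projections onto the positive and zero
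eigenspaces, and let $\Pi_-=1-\Pi_+-\Pi_0$. Fix $\kappa\in(0,1/2)$ smaller than
the absolute value of every nonzero eigenvalue.

\begin{lem}\label{dich}
Eigenfunctions with eigenvalue $\lambda\ge0$ lie in $L^\infty\cap L^1(\rho)$, so
the three projections act on $L^\infty$. For $s\ge0$ we have
$\|e^{sL}\Pi_-f\|_\infty\le Ce^{-\kappa s}\|f\|_\infty$. The largest eigenvalue
$\lambda_1$ of $L$ is positive.
\end{lem}

\begin{proof}
Choose $q\in C_c^\infty(\Sigma)$ with $|A|^2-q\le1/2$, and let $L_0=L-q$. By the
maximum principle and symmetry, $e^{sL_0}$ has norm at most $e^{-s/2}$ on
$L^\infty$ and on $L^1(\rho)$. If $L\phi=\lambda\phi$ with $\lambda\ge0$, then
$\phi=\int_0^\infty e^{-\lambda s}e^{sL_0}(q\phi)\,ds$. This proves the first
claim.

Suppose first that $f$ is supported in $\operatorname{supp}q$, and put
$v=e^{sL}\Pi_-f$. The $L^2(\rho)$ norm of $v$ is at most
$Ce^{-\kappa s}\|f\|_\infty$. By local parabolic estimates the same bound holds
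for $\|qv\|_\infty$. It then holds for $\|v\|_\infty$, because
\[
v(s)=e^{sL_0}\Pi_-f+\int_0^se^{(s-\sigma)L_0}\,qv(\sigma)\,d\sigma .
\]
For general $f$ use
\[
e^{sL}\Pi_-f=\Pi_-e^{sL_0}f
+\int_0^se^{(s-\sigma)L}\Pi_-\big(qe^{\sigma L_0}f\big)\,d\sigma .
\]

Finally, $e^{sL}J=J$, so $J=\Pi_0J$ is an eigenfunction with eigenvalue $0$. It
changes sign, so $\lambda_1>0$.
\end{proof}

To prove Theorem \ref{sharp} we steer the flow from infinity. The next lemma
says that every direction in $\ker L$ can be steered. The pairing in it is the
one used in \cite{BW1}. Let $\phi_1,\dots,\phi_d$ be an orthonormal basis of
$\ker L$ in $L^2(\rho)$.

\begin{lem}\label{steer}
There are functions $w_1,\dots,w_d$ of the form $w=(1-\chi(r))\,r\psi(x/r)$,
with $\psi\in C^\infty(S^2)$, such that
$-\int_\Sigma(Lw_i)\phi_j\rho\,d\mu=\delta_{ij}$.
\end{lem}

\begin{proof}
The ends of $\Sigma$ satisfy $|\nabla r|=1+O(r^{-4})$ and
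$\nabla^2r^2=2g+O(r^{-2})$. On such ends, Bernstein's theorem
\cite[Theorem 1.2]{Be}, after a dilation by $\sqrt2$ and with $\lambda=-3/2$,
gives the following. Suppose that
\[
|\Delta f-x^T\cdot\nabla f-3f|\le Cr^{-2}|f|,\qquad
\int(f^2+|\nabla f|^2)\,r^8\rho^{-1}<\infty .
\]
Then, as $j\to\infty$, the functions $j^3f(j\,\cdot)$ converge in
$L^2_{\rm loc}(\CC\setminus\{0\})$ to $r^{-3}a_f(x/r)$ for some
$a_f\in L^2(\Gamma)$. Moreover, $a_f=0$ only if $f$ vanishes near infinity.

Let $0\ne\phi\in\ker L$ and $f=\phi\rho$. Then
\[
\Delta f-x^T\cdot\nabla f-3f=(H^2-|A|^2)f,
\]
and the integral is finite by \eqref{hardy}. By unique continuation on the
connected surface $\Sigma$, we get $a_f\ne0$.

For $w$ as in the statement, homogeneity and $|x^\perp|=O(1/r)$ give
$Lw=O(1/r)$. With $\chi_j=\chi(r/j)$,
\begin{align*}
0&=\int\phi\,L(\chi_jw)\rho\\
&=\int f\big(\chi_jLw+2\nabla\chi_j\cdot\nabla w+w\Delta\chi_j
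+w\,x^T\cdot\nabla\chi_j\big).
\end{align*}
Since $f\in L^1$, the two middle terms tend to $0$. The last term tends to
$-\int_\Gamma a_f\psi$. Thus $\int(Lw)\phi\rho=\int_\Gamma a_f\psi$, which is
nonzero for some $\psi$. So the linear map
$\psi\mapsto\big(\int(Lw)\phi_j\rho\big)_j$ is onto $\R^d$.
\end{proof}

Let $\omega_0$ be as in Theorem \ref{sharp}, and put
$W_0(s)=\omega_0(e^{\max(s,s_*)})$ for $s\in\R$. For large $s_*$ we have
$W_0\le1$ and $W_0(s+\sigma)\le e^{\kappa|\sigma|/2}W_0(s)$. For continuous
functions $h$ on $\Sigma\times\R$, let
\[
\|h\|=\sup_s\,W_0(s)^{-1}|h(\cdot,s)|_{C^{1/2}} .
\]

\begin{lem}\label{inverse}
There is a linear operator $T$, defined for $\|h\|<\infty$, such that
$(\partial_s-L)Th=h$ and
\[
|Th(\cdot,s)|_*\le CW_0(s)\|h\|,\qquad
|Th(x,0)|\le C\big(1+rW_0(\log\la x\ra)\big)\|h\| .
\]
\end{lem}

\begin{proof}
Let $\|h\|\le1$. Fix $\eta\in C_c^\infty(\R)$ with integral one, and put
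\begin{gather*}
b_j(s)=\int_\Sigma h\phi_j\rho,\qquad
\alpha_j(s)=\int\eta(\tau)b_j(s+\tau)\,d\tau,\\
z=\sum_i\alpha_i(s+\log r)\,w_i .
\end{gather*}
Then $|\alpha_j^{(k)}|\le C_kW_0$. Since $W_0$ is nonincreasing and the $w_i$
are supported in $\{r\ge1\}$, the function $z$ satisfies both bounds of the
lemma. Using $x^T\cdot\nabla\log r=1-H^2/r^2$ we compute
\[
(\partial_s-L)z=\sum_i\sum_{k=0}^2\alpha_i^{(k)}(s+\log r)\,m_{ik},
\qquad m_{i0}=-Lw_i,
\]
where the functions $m_{ik}$ on $\Sigma$ and their gradients are $O(1/r)$. So
$f=h-(\partial_s-L)z$ satisfies $\|f\|\le C$. Define
\begin{align*}
a_j(s)={}&-\int\eta(\tau)\int_0^\tau b_j(s+\sigma)\,d\sigma\,d\tau\\
&-\sum_i\int_\Sigma\Big(m_{i0}\int_0^{\log r}\alpha_i(s+\sigma)\,d\sigma
+m_{i1}\alpha_i(s+\log r)\\
&\hspace{14em}+m_{i2}\alpha_i'(s+\log r)\Big)\phi_j\rho .
\end{align*}
By Lemma \ref{dich}, $|a_j|\le CW_0$. By Lemma \ref{steer},
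$a_j'=\int f\phi_j\rho$. Hence
\[
v=\sum_ja_j\phi_j+\int_0^\infty e^{\sigma L}\Pi_-f(s-\sigma)\,d\sigma
-\int_0^\infty e^{-\sigma L}\Pi_+f(s+\sigma)\,d\sigma
\]
solves $(\partial_s-L)v=f$. Lemma \ref{dich} gives $|v|\le CW_0$, and the
Schauder estimate gives $|v(\cdot,s)|_{C^{2,1/2}}\le CW_0(s)$. Put $Th=z+v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For small $\varepsilon>0$ let
\[
\vartheta(s)=\varepsilon\sin\int_0^sW_0,\qquad U=U_{\vartheta(s)} .
\]
Then $LU+\NN(U)=0$, $|U|_*\le C\varepsilon$ and
$\|\partial_sU\|\le C\varepsilon$. The function $u=U+Th$ solves \eqref{graph} if
\[
h=-\partial_sU+\NN(U+Th)-\NN(U).
\]
By \eqref{quad} and Lemma \ref{inverse}, for small $\varepsilon$ the right side
is a contraction of a ball $\|h\|\le C\varepsilon$. We obtain a solution with
$|u(\cdot,s)|_*\le C\varepsilon$ for all $s$, which is smooth by parabolic
regularity. Its graphs are properly embedded and have uniformly bounded
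curvature. Undoing the normalization for $s\ge0$ and reparametrizing, we get a
Type III solution of \eqref{mcf}.

At $s=0$ and for large $r$, the graph is within
$C+C\varepsilon r\omega_0(r)$ of $\CC$, and $r/2\le|x_0|\le2r$. The hypothesis
on $\omega_0'$ implies $r\omega_0(r)\to\infty$ and
$\omega_0(2r)/\omega_0(r)\to1$. So, if $\varepsilon$ is small, then
$\omega\le\omega_0$ for large $r$.

Finally, $Th\to0$ locally as $s\to\infty$. Since $\int_0^\infty W_0=\infty$, the
angle $\vartheta(s)$ takes every value in $[-\varepsilon,\varepsilon]$ at
arbitrarily late times. The subsequential limits are therefore the surfaces
$\mathbf R_\vartheta\Sigma$ with $|\vartheta|\le\varepsilon$. They are distinct
because $J\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{breather}]
We work over $\Sigma\times\R$. Fix $\delta\in(0,\kappa)$. For $k=0,2$, let
$\mathcal P^k$ be the Banach space of continuous functions $v(p,y,s)$ that are
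$2\pi$-periodic in $s$ and have finite norm
\[
\sup_{p,y,s}\,\la y\ra^\delta\,|v(\cdot,\cdot,s)|_{C^{k,1/2}(B_1(p,y))} .
\]

\emph{A right inverse.} We have
\[
e^{\sigma Y}f(y)=\big(e^{\tau\partial_y^2}f\big)(e^\sigma y),\qquad
\tau=\tfrac12(e^{2\sigma}-1).
\]
Let $\Theta$ be a Fourier multiplier in $y$ whose symbol is smooth, even,
compactly supported and equal to $1$ on $[-1,1]$. With respect to the norm
$\sup\la y\ra^\delta|f|$, the following estimates hold.
\begin{enumerate}
\item For $\sigma\ge0$, $\|e^{\sigma Y}\|\le Ce^{-\delta\sigma}$. Indeed,
$e^{\tau\partial_y^2}\la y\ra^{-\delta}\le C(1+\tau+y^2)^{-\delta/2}$, as
$\delta<1$.
\item For $\sigma\ge0$, $\|e^{\sigma Y}(1-\Theta)\|\le Ce^{-\tau/2}$. For
$\sigma\le1$ this follows from (1). For $\sigma\ge1$, each Schwartz seminorm of
the symbol of $e^{\tau\partial_y^2}(1-\Theta)$ is $O(e^{-\tau/2})$.
\item For $\sigma\le0$ the same formula defines $e^{\sigma Y}\Theta$, and
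$\|e^{\sigma Y}\Theta\|\le Ce^{\delta|\sigma|}$. Indeed, $\tau\in(-1/2,0]$, so
the symbols of $e^{\tau\partial_y^2}\Theta$ are bounded in the Schwartz class.
\end{enumerate}
Define
\begin{align*}
Gh(s)={}&\int_0^\infty e^{\sigma L}e^{\sigma Y}(1-\Pi_+\Theta)h(s-\sigma)\,d\sigma\\
&-\int_{-\infty}^0e^{\sigma L}e^{\sigma Y}\Pi_+\Theta h(s-\sigma)\,d\sigma .
\end{align*}
Write $1-\Pi_+\Theta=(1-\Pi_+)+\Pi_+(1-\Theta)$. By Lemma \ref{dich},
$e^{\sigma L}(1-\Pi_+)$ is uniformly bounded. So the first integral converges
by (1) and (2). The second converges by (3), since all positive eigenvalues
exceed $\delta$. Thus $(\partial_s-L-Y)Gh=h$, and by the Schauder estimate
$G:\mathcal P^0\to\mathcal P^2$ is bounded. It commutes with translations in
$s$.

\emph{A periodic solution of the linear equation.} Let $\phi$ be an
eigenfunction of $L$ with eigenvalue $\lambda_1>0$. Put $\lambda=\lambda_1-i$
and
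\[
g(y)=\int_0^\infty\xi^{\lambda-1}e^{-\xi^2/2}\cos(\xi y)\,d\xi .
\]
Integration by parts gives $Yg=-\lambda g$. The function $g$ and its
derivatives are $O(\la y\ra^{-\delta})$, because $\delta<\min(\lambda_1,1)$.
Hence
\[
v_0=\operatorname{Re}\big(e^{is}g(y)\big)\,\phi
\]
solves $(\partial_s-L-Y)v_0=0$, and $v_0$ and its $s$-derivatives lie in
$\mathcal P^2$. We have $g(0)=2^{\lambda/2-1}\Gamma(\lambda/2)\ne0$, and
$\lambda$ is not real. So $g$ is not a constant multiple of a real function. It
follows that $\partial_sv_0(\cdot,\cdot,s)\not\equiv0$ for each $s$, and by
periodicity
\begin{equation}\label{moving}
\inf_s\,\sup_{p,y}|\partial_sv_0|>0 .
\end{equation}

\emph{The nonlinear solution.} For small $\varepsilon$, the map
$v\mapsto\varepsilon v_0+G\NN(v)$ is a contraction, with constant
$O(\varepsilon)$, of a ball of radius $C\varepsilon$ in $\mathcal P^2$. Its
fixed point $v$ is smooth, and the graphs of $v$ form a periodic normalized
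flow. Let $\Delta_\sigma$ denote the difference operator in $s$ with step
$\sigma$. Since $G$ and $\NN$ commute with translations in $s$,
\[
\|\Delta_\sigma v-\varepsilon\Delta_\sigma v_0\|_{\mathcal P^2}
\le C\varepsilon\|\Delta_\sigma v\|_{\mathcal P^2}.
\]
This gives first $\|\Delta_\sigma v\|_{\mathcal P^2}\le C\varepsilon|\sigma|$,
and then $|\partial_sv-\varepsilon\partial_sv_0|\le C\varepsilon^2$. By
\eqref{moving}, for small $\varepsilon$ no time slice is a self-expander. By
periodicity, every subsequential limit is a time slice.

The graphs are properly embedded, have uniformly bounded curvature, and lie at
bounded distance from $\CC\times\R$. So the corresponding solution of
\eqref{mcf} is of Type III. Finally, $|H+\la x,\nu\ra|\le|\partial_sv|$ on the
graphs, and hence $\la x_0,\nu\ra$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} M. Bena\"im, \emph{Dynamics of stochastic approximation
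algorithms}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709,
Springer, 1999.

\bibitem{Be} J. Bernstein, \emph{Asymptotic structure of almost eigenfunctions
of drift Laplacians on conical ends}, arXiv:1708.07085.

\bibitem{BW1} J. Bernstein and L. Wang, \emph{The space of asymptotically
conical self-expanders of mean curvature flow}, Math. Ann. 380 (2021), 175--230.

\bibitem{BW2} J. Bernstein and L. Wang, \emph{Relative expander entropy in the
presence of a two-sided obstacle and applications}, arXiv:1906.07863.

\bibitem{Bra} A. Brandt, \emph{Interior Schauder estimates for parabolic
differential- (or difference-) equations via the maximum principle}, Israel J.
Math. 7 (1969), 254--262.

\bibitem{Bre} P. Breuning, \emph{Immersions with bounded second fundamental
form}, J. Geom. Anal. 25 (2015), 1344--1386.

\bibitem{Chen} L. Chen, \emph{On the existence and uniqueness of ancient
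rescaled mean curvature flows}, arXiv:2212.10798.

\bibitem{Cheng} L. Cheng, \emph{On the Type IIb solutions to mean curvature
flow}, arXiv:1603.06102.

\bibitem{CS} L. Cheng and N. Sesum, \emph{Asymptotic behavior of Type III mean
curvature flow on noncompact hypersurfaces}, arXiv:1403.0235.

\bibitem{CCMS} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, \emph{Mean
curvature flow with generic initial data}, arXiv:2003.14344.

\bibitem{DS} A. Deruelle and F. Schulze, \emph{Generic uniqueness of expanders
with vanishing relative entropy}, arXiv:1812.08504.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire
graphs}, Ann. of Math. 130 (1989), 453--471.

\bibitem{EH2} K. Ecker and G. Huisken, \emph{Interior estimates for
hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991), 547--569.

\bibitem{FM} P. Feehan and M. Maridakis, \emph{\L ojasiewicz--Simon gradient
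inequalities for analytic and Morse--Bott functions on Banach spaces},
arXiv:1510.03817.

\bibitem{Guo} S.-H. Guo, \emph{Asymptotic behavior and stability of mean
curvature flow with a conical end}, arXiv:1909.06601.

\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Expanders for mean
curvature flow and counterexamples to Ilmanen's genus-reduction conjecture},
arXiv:2605.09657.

\bibitem{HT} S.-Z. Huang and P. Tak\'a\v c, \emph{Convergence in gradient-like
systems which are asymptotically autonomous and analytic}, Nonlinear Anal. 46
(2001), 675--698.

\bibitem{Il} T. Ilmanen, \emph{Lectures on mean curvature flow and related
equations}, 1995; arXiv:2601.21952.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva,
\emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc.,
1968.

\bibitem{SZ} G. Shao and J. Zou, \emph{Self-expanders of positive genus},
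arXiv:2507.19428.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems}, Ann. of Math. 118 (1983),
525--571.

\bibitem{St} N. Stavrou, \emph{Selfsimilar solutions to the mean curvature
flow}, J. Reine Angew. Math. 499 (1998), 189--198.

\end{thebibliography}

\end{document}
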